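# Modica-type estimates for elliptic systems: an explicit periodic connection, and gradient bounds by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smyrnelis constructed a planar double well potential with a periodic orbit through both wells, and proved gradient estimates for entire solutions of semilinear elliptic systems. We give short proofs of both results at full strength. The construction is replaced by one polynomial, which is checked by differentiation. The general gradient estimates and their Liouville statements follow from two convolution inequalities. This argument needs no third derivatives, no compactness of solutions and no strong maximum principle.

## 1. Introduction

Modica [6] proved that if $W\ge0$, then every bounded entire scalar solution of $\Delta u=W'(u)$ satisfies $\frac12|\nabla u|^2\le W(u)$. Consequently, $u$ is constant if it attains a zero of $W$.

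Smyrnelis [9] studied what remains true for systems. His paper has two principal results, and we prove both:

- a periodic connection, showing that both of Modica's conclusions fail for double well systems [9, §2];
- substitute gradient estimates [9, Theorems 3.1–3.5].

We do not discuss the independent material on the stress-energy tensor in [9, §4].

### Statements

**Theorem 1 (periodic connection).** *Let $a^\pm=(\pm2,0)$ and*
$$W(x,y)=\Big(2x^2+y^4-\tfrac34y^2-8\Big)^2+y^2\Big(y^6-\tfrac{17}{16}y^2+2\Big).\tag{1}$$
*Then $W$ is symmetric with respect to both axes, vanishes at $a^\pm$, is positive elsewhere, and has positive definite Hessian at $a^\pm$. For some $T>0$, the equation $u''=\nabla W(u)$ has a $T$-periodic solution with*
$$u(0)=a^+,\qquad u(T/2)=a^-,\qquad u'(0)=-u'(T/2)=(0,2).$$

**Theorem 2 (gradient estimate).** *Let $f\in C^1(\mathbb R^m;\mathbb R^m)$. Let $A$ be an $m\times m$ matrix with $Av\cdot v\ge c|v|^2$ for all $v$, where $c>0$, and put $q(v)=Av\cdot v-1$. Suppose that, for some symmetric positive definite matrix $D$,*
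$$\nabla q(v)\cdot f(v)\ge0\quad\text{and}\quad Dv\cdot f(v)>0\qquad\text{whenever }q(v)>0.\tag{2}$$
*Then there is $C=C(f,A)>0$ such that every bounded solution $u\in C^2(\mathbb R^n;\mathbb R^m)$ of $\Delta u=f(u)$ satisfies*
$$|\nabla u|^2\le C\,(1-Au\cdot u).$$
*Moreover, $Au\cdot u<1$ everywhere unless $u$ is constant.*

Theorem 2 contains both general theorems of [9].

- **[9, Theorem 3.1]** concerns $D\Delta u+(1-Au\cdot u)u=0$. Here $A$ is as above, $D=\operatorname{diag}(\nu_1,\dots,\nu_m)$ with $\nu_j>0$, and $(D^{-1}A+AD^{-1})v\cdot v\ge0$ for all $v$. Take $f(v)=q(v)D^{-1}v$. Then (2) holds because
$$\nabla q\cdot f=q\,(D^{-1}A+AD^{-1})v\cdot v,\qquad Dv\cdot f=q\,|v|^2.$$
The quantity $\sum_j\frac{\nu_j}2|\nabla u^j|^2$ estimated in [9] is at most $\frac12(\max_j\nu_j)|\nabla u|^2$.
- **[9, Theorem 3.2]** concerns $\Delta u=\nabla W(u)$, where $v\cdot\nabla W(v)>0$ for $|v|>R$. Take $f=\nabla W$, $A=R^{-2}I$ and $D=I$.

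The same method gives the asymptotically sharp Ginzburg–Landau estimate [9, Theorem 3.3], which Smyrnelis credits to a suggestion of Farina.

**Theorem 3.** *Every nonconstant solution $u\in C^2(\mathbb R^n;\mathbb R^m)$ of $\Delta u=(|u|^2-1)u$ satisfies $|\nabla u|^2<1-|u|^2$ everywhere.*

The two remaining estimates, [9, Theorems 3.4 and 3.5], are proved in the appendix.

### Previously known proofs

*The periodic connection.* The construction in [9] has six steps. It chooses a curve with straight segments, defines cut-off potentials near the wells, and tunes a parameter to match speeds. It then defines $W$ in a tubular neighbourhood, glues the pieces, and extends $W$ to the plane. The resulting potential is smooth but not analytic.

Sourdis [11] gave counterexamples to Modica's inequality for an explicit four-well potential, using minimization and a limiting argument. His orbits avoid the wells. They therefore give neither a periodic connection nor a counterexample to the Liouville theorem.

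*The gradient estimates.* The proofs in [9] follow the $P$-function method of Caffarelli, Garofalo and Segala [3]. They use $C^3$ regularity to compute the Laplacian of a function containing $|\nabla u|^2$. They extract an extremal solution using elliptic estimates and Arzelà–Ascoli, and then apply the strong maximum principle twice.

Sourdis [10] proved confinement and Liouville statements for more general convex regions and Lipschitz nonlinearities, but not the gradient estimate. His proof also uses compactness of translates and the strong maximum principle. Theorem 3 is still quoted from [9] in current work [13]. I know of no simpler earlier proofs of the full statements.

### What is new

1. The potential (1) is an explicit polynomial, and no cutting, matching, gluing or extension is needed. In particular, Modica's Liouville theorem fails even for polynomial potentials with two nondegenerate wells.
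2. The proof of Theorem 2 uses only calculus and the heat kernel. After a short proof that $Au\cdot u\le1$, the estimate and the Liouville statement both follow from
$$|\nabla u|^2\le4\,G*|\nabla u|^2\le C(1-Au\cdot u),$$
where $G$ is a positive probability density.
3. This one argument replaces two separate proofs in [9] and needs weaker hypotheses. For example, $W\in C^2$ suffices where [9] assumes $W\in C^{2,\alpha}$.

The idea of choosing the orbit before the potential comes from [9]. The kernel $G$ is the classical Bessel kernel [12, Chapter V]. Commuting a gradient with an average and applying Jensen's inequality is familiar from semigroup theory [1]. Penalizing a function to make it attain its maximum is also classical; compare [7].

## 2. Proof of Theorem 1

The polynomial $W$ is even in $x$ and in $y$. Since $y^6+2\ge3y^2$, the last bracket in (1) is positive. Hence $W\ge0$, with equality exactly when $y=0$ and $x^2=4$. Also $W(\pm2+h,y)=64h^2+2y^2$ up to terms of degree at least three. So the Hessian at $a^\pm$ is $\operatorname{diag}(128,4)$.

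Let $u=(x,y)$ solve
$$x'=-2y^3g,\qquad y'=xg,\qquad u(0)=a^+,\qquad\text{where }g=\sqrt{1+y^2}.\tag{3}$$
This vector field is tangent to the smooth oval $\Gamma=\{x^2+y^4=4\}$ and has no zero on it. Thus $u$ runs periodically around $\Gamma$, with least period $T$, and reaches $a^-$ at some time $\tau\in(0,T)$. The field is odd, so $u(t+\tau)=-u(t)$ by uniqueness. Hence $\tau=T/2$ and $u'(0)=-u'(T/2)=(0,2)$.

Differentiate (3), using $g'=xy$ and $x^2=4-y^4$:
$$\begin{aligned}
x''&=-6xy^2(1+y^2)-2xy^4=-x(6y^2+8y^4),\\
y''&=-2y^3(1+y^2)+x^2y=4y-2y^3-3y^5.
\end{aligned}$$
On $\Gamma$, the first bracket in (1) equals $-(y^4+\frac34y^2)$. Therefore, on $\Gamma$,
$$\begin{aligned}
W_x&=-8x\big(y^4+\tfrac34y^2\big)=-x(6y^2+8y^4),\\
W_y&=-\big(y^4+\tfrac34y^2\big)(8y^3-3y)+8y^7-\tfrac{17}4y^3+4y=4y-2y^3-3y^5.
\end{aligned}$$
Thus $u''=\nabla W(u)$. ∎

*Origin of the formula.* With $F=x^2+y^4-4$, formula (1) can be rewritten as
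$$W=\Big[\tfrac12(1+y^2)(4-y^4+4y^6)-2\Big]-(3y^2+4y^4)F+4F^2.$$
The first term is the kinetic energy of the motion (3), minus its value at the wells. The second supplies the required normal force. The third makes $W$ nonnegative without changing $\nabla W$ on $\Gamma$.

## 3. Proof of Theorem 2

Let $p_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ be the heat kernel. For $\lambda>0$, put
$$G=G_\lambda=\int_0^\infty\lambda e^{-\lambda t}p_t\,dt.$$
Then $G>0$ and $\int G=1$. Also $\nabla G\in L^1$, because $\|\nabla p_t\|_{L^1}$ is a constant times $t^{-1/2}$.

If $\varphi\in C^2(\mathbb R^n)$ and both $\varphi$ and $\Delta\varphi$ are bounded, then
$$\varphi=G*(\varphi-\lambda^{-1}\Delta\varphi).\tag{4}$$
This is the standard resolvent formula. It follows by integrating
$$\partial_t\big(e^{-\lambda t}p_t*\varphi\big)=-\lambda e^{-\lambda t}p_t*(\varphi-\lambda^{-1}\Delta\varphi)$$
over $0<t<\infty$. Since $\nabla G\in L^1$, formula (4) also shows that $\nabla\varphi$ is bounded. In particular, $\nabla u$ is bounded.

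Put $h=\nabla q\cdot f$. The chain rule gives
$$\Delta\big(q(u)\big)=2\sum_iA\partial_iu\cdot\partial_iu+h(u)\ge2c|\nabla u|^2+h(u).\tag{5}$$

**Step 1: $q(u)\le0$.** Suppose that $q(u(x_0))=2\sigma>0$. Fix $\varepsilon>0$ with $\varepsilon\,Du\cdot u\le\sigma$ on $\mathbb R^n$, where $Du$ denotes the matrix $D$ applied to $u$. For $\delta>0$, the function
$$\Phi=q(u)+\varepsilon\,Du\cdot u-\delta|x-x_0|^2$$
attains its maximum. At a maximum point, $\Phi\ge\Phi(x_0)\ge2\sigma$, so $q(u)\ge\sigma$. By (2) and (5), at that point
$$0\ge\Delta\Phi\ge2\varepsilon\,Du\cdot f(u)-2n\delta\ge2\varepsilon\mu-2n\delta.$$
Here $\mu>0$ is the minimum of $Dv\cdot f(v)$ on the compact set $\{q(v)\ge\sigma,\ |v|\le\|u\|_\infty\}$. This is a contradiction for small $\delta$.

**Step 2: two averages.** Choose $\lambda=\lambda(f,A)>0$ so that
$$\|f'(v)\|\le\lambda\quad\text{and}\quad h(v)\ge\lambda q(v)\qquad\text{on the ellipsoid }E=\{q\le0\}.\tag{6}$$
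To see that the second condition can be met, write $v=t\xi$ with $\xi\in\partial E$ and $0\le t\le1$. We have $|\xi|\le c^{-1/2}$, and $h(\xi)\ge0$ by (2) and continuity. If $L$ is a Lipschitz constant for $h$ on $E$, then
$$h(v)\ge-Lc^{-1/2}(1-t)\ge-Lc^{-1/2}(1-t^2)=Lc^{-1/2}q(v).$$

Put $w=1-Au\cdot u=-q(u)$. Both $w$ and $\Delta w$ are bounded. Step 1, (5) and (6) give $\Delta w\le\lambda w-2c|\nabla u|^2$. So (4), applied to $w$, yields
$$w\ge\frac{2c}{\lambda}\,G*|\nabla u|^2.\tag{7}$$
Applying (4) to $u$ and differentiating gives $\partial_iu=G*\big((I-\lambda^{-1}f'(u))\,\partial_iu\big)$. The matrix here has norm at most $2$. Hence, by Jensen's inequality,
$$|\nabla u|^2\le4\,G*|\nabla u|^2.\tag{8}$$

Together, (7) and (8) give $|\nabla u|^2\le(2\lambda/c)\,w$. If $w$ vanishes at one point, then (7) and $G>0$ force $\nabla u\equiv0$. ∎

## 4. Proof of Theorem 3

**The bound $|u|\le1$.** This is known [4]. We include the standard Keller–Osserman barrier argument [5, 8], as used in [2].

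The function $z=|u|^2-1$ satisfies $\Delta z\ge2z(z+1)\ge2z^2$ wherever $z\ge0$. On the ball $|x|<R$, the function
$$b=(2n+12)R^2(R^2-|x|^2)^{-2}$$
satisfies $\Delta b\le2b^2$ and blows up at the boundary. At a positive maximum of $z-b$ we would have $0\ge\Delta(z-b)\ge2(z^2-b^2)>0$. So $z\le b$, and letting $R\to\infty$ gives $|u|\le1$.

**The gradient bound.** Take $G=G_2$. By (4), $u$ is the convolution of $G$ with a polynomial in $u$. Since $\nabla G\in L^1$, induction shows that $u$ is smooth with all derivatives bounded. Put
$$e=|\nabla u|^2,\qquad w=1-|u|^2\in[0,1],\qquad B=|\nabla^2u|^2+2\sum_i(u\cdot\partial_iu)^2.$$
The equation gives
$$e-\tfrac12\Delta e=e+we-B,\qquad w-\tfrac12\Delta w=e+w^2.$$
For $1\le\kappa<2$, let $P=e-\kappa w$. (The case $\kappa=1$ is twice the $P$-function of [9].) Then (4) becomes
$$P=G*\big(wP-(\kappa-1)e-B\big).\tag{9}$$
Write $P_+=\max(P,0)$. Since $wP\le P_+\le e$, identity (9) gives
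$$\sup P_+\le(2-\kappa)\sup P_+.$$
Thus $P\le0$ whenever $1<\kappa<2$. Letting $\kappa\downarrow1$ gives $e\le w$.

Now (9) with $\kappa=1$ gives $e-w\le-G*B$. The right side is negative everywhere unless $B\equiv0$. In that case $u$ is affine and bounded, hence constant. ∎

## Appendix. The two remaining estimates

**Proposition 4** ([9, Theorem 3.4]). *In Theorem 3, let $n=1$, and put $W(u)=\frac14(1-|u|^2)^2$. Let $H=\frac12|u'|^2-W(u)$, which is constant, and let $S=\sup|u|^2$. Then*
$$H\le\tfrac14(1-S)(3S-1)\le\tfrac1{12}.$$
*Consequently $\frac12|u'|^2\le W(u)+\frac1{12}$ everywhere, and $\frac12|u'|^2\le|u|^2\sqrt{W(u)}$ wherever $|u|^2\ge\frac23$.*

*Proof.* Put $r=|u|^2$ and $\gamma(r)=\frac14(1-r)(3r-1)$. Then
$$r''=2|u'|^2-2r(1-r)=4\big(H-\gamma(r)\big).$$
At maximum points $t_k$ of $r(t)-t^2/k$, we have $r(t_k)\to S$ and $r''(t_k)\le2/k$. Hence $H\le\gamma(S)$.

The function $\gamma$ has its maximum $\frac1{12}$ at $\frac23$ and decreases afterwards. So, wherever $r\ge\frac23$,
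$$\tfrac12|u'|^2\le W(u)+\gamma(r)=\tfrac12r(1-r)=|u|^2\sqrt{W(u)}.\qquad∎$$

**Proposition 5.** *Let $0\le W\in C^{2,\alpha}(\mathbb R^m)$, with $0<\alpha<1$, satisfy $\nabla^2W\ge0$ on a set $F$. Let $u\in C^2(\mathbb R^n;\mathbb R^m)$ be a bounded solution of $\Delta u=\nabla W(u)$, and let $\Lambda>n$. If $\frac\Lambda2|\nabla u|^2\le W(u)$ wherever $u\notin F$, then this inequality holds everywhere.*

This contains [9, Theorem 3.5]. There one sets $\epsilon=\inf_{\mathbb R^m\setminus F}W$ and $S=\sup_{\{u\notin F\}}|\nabla u|^2$. If $0<S<2\epsilon/n$, the choice $\Lambda=2\epsilon/S$ gives the asserted bound $\frac\epsilon S|\nabla u|^2\le W(u)$. If $S=0$ or $u(\mathbb R^n)\subset F$, every $\Lambda>n$ is allowed, so $u$ is constant.

*Proof.* Since $\Delta u$ is locally $C^{1,\alpha}$, interior Schauder regularity gives $u\in C^3$. This is our only use of Schauder theory. By (4), $\nabla u$ is bounded, and therefore so is $P=\frac\Lambda2|\nabla u|^2-W(u)$.

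Put $\beta=\Lambda/n-1>0$. Wherever $P>0$ we have $u\in F$, and hence
$$\Delta P=\Lambda|\nabla^2u|^2+(\Lambda-1)\sum_i\nabla^2W(u)\,\partial_iu\cdot\partial_iu-|\Delta u|^2\ge\beta|\Delta u|^2.$$
Suppose that $P(x_0)=2\sigma>0$. Let $M=\|u\|_\infty$, and take $\eta>0$ with $\eta M^2\le\sigma$. At a maximum point of $P+\eta|u|^2-\eta^2|x-x_0|^2$ we have $P\ge\sigma$, so $|\nabla u|^2\ge2\sigma/\Lambda$. Taking the Laplacian there gives
$$0\ge\beta|\Delta u|^2-2\eta M|\Delta u|+\frac{4\eta\sigma}\Lambda-2n\eta^2\ge\frac{4\eta\sigma}\Lambda-\Big(\frac{M^2}\beta+2n\Big)\eta^2.$$
This is false for small $\eta$. ∎
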